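\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=$(\arabic*)$}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frq}{\mathfrak{q}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
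\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cl}{Cl}

\title[Retract rationality of tori in polynomial time]{Deciding Retract Rationality of Algebraic Tori in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rationality properties of an algebraic torus are governed by a finite group of integer matrices. However, the classical test for retract rationality passes through a flasque resolution, whose rank can be exponential in the dimension of the torus. We show that retract rationality of an arbitrary torus can be decided in Las Vegas polynomial time from generators of this group. Randomness is needed only to find Sylow subgroups. The algorithm rests on two facts about minimal permutation resolutions of length one over a $p$-group: their terms have at most twice the rank of the lattice being resolved, and their point stabilizers lie in a short list that can be read off from a subgroup of index $p$. For tori split by a $p$-extension, we also show that stable rationality can be decided in quantum polynomial time.
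\end{abstract}

\maketitle

\section{Introduction}

Algebraic tori are among the few varieties for which rationality questions have a purely algebraic translation. A torus $T$ of dimension $n$ is described by a Galois action on $\ZZ^n$, whose image is a finite group $G\le\GL_n(\ZZ)$. By work of Voskresenski\u{\i}, Endo--Miyata, Colliot-Th\'el\`ene--Sansuc and Saltman \cite{Vos,EM73,CTS77,Sal}, the stable and the retract rationality of $T$ can be read off from a flasque resolution of its character lattice. Retract rationality has a simple geometric meaning here: it holds exactly when $T$ is birationally a direct factor of a rational variety \cite{CTS87}. This theory has led to classifications in dimension three \cite{Kun}, in dimensions four and five \cite{HY}, and for special families such as multinorm one tori \cite{HKO}.

As a computational method, it has two limitations. The standard construction of a flasque resolution runs through the subgroups of $G$, and their number is not polynomially bounded even in terms of $|G|$. Moreover, there are tori of dimension $n$ all of whose flasque resolutions involve a lattice of rank at least $2^n$ (Example~\ref{ex:big}). Thus any procedure that starts by writing down such a resolution takes exponential time in the worst case.

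This leads to the following question. Given generators of $G$, can one decide in polynomial time whether $T$ is retract rational? We answer it affirmatively in Theorem~\ref{thm:main}, with no restriction on $G$. The algorithm is of Las Vegas type, so its answer is always correct, and it is deterministic once Sylow subgroups of $G$ are known. To our knowledge, no polynomial bound was previously available, even for $2$-groups.

Section~\ref{sec:background} recalls the reduction to a local problem: does a lattice over a $p$-group have a resolution of length one by permutation lattices? In Section~\ref{sec:decomp}, we give a rank criterion for a lattice to be a permutation lattice with stabilizers in a prescribed family. The difficulty is then to find a small family that is guaranteed to suffice.

We do this in Section~\ref{sec:structure}. Theorem~\ref{thm:size} shows that, after trivial summands are removed, the terms of a resolution have rank at most $2n$, whatever the order of the group. Theorem~\ref{thm:lift} shows that no stabilizer disappears completely on restriction to a subgroup of index $p$. A resolution over that subgroup therefore leaves at most $6n$ candidates for the stabilizers over the whole group. As a geometric consequence of the first theorem, a retract rational torus split by a $p$-extension becomes rational after multiplication by a torus of dimension at most $3n$.

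Section~\ref{sec:alg} contains the algorithm and its analysis. It climbs a chief series of each Sylow subgroup and uses at most $12n^2$ candidate stabilizers per prime. We also treat stable rationality when $G$ is a $p$-group. The remaining obstruction is a list of ideal classes in subfields of cyclotomic fields, and it can be tested in quantum polynomial time (Theorem~\ref{thm:stable}).

The closest earlier algorithm is that of Hoshi and Yamasaki \cite[Section~5]{HY}, which decides retract rationality by computing a flasque resolution and testing invertibility. The effective detection of stably permutation lattices over general finite groups is the subject of the recent preprint \cite{Eff}; our concern is running time rather than decidability. Leary and Schuster \cite{LS} recognize permutation modules of a $p$-group over $\Fp$ by working through a list of subgroups, and we use socles as they do. Our final test, which sums the multiplicities of prescribed indecomposables and compares dimensions, is the analogue for lattices of a criterion of Asashiba, Buchet, Escolar, Nakashima and Yoshiwaki \cite[Theorem~3.1]{ABENY}. Structural criteria for permutation lattices are given in \cite{Weiss,TW,Est}.

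\section{Background}\label{sec:background}

\subsection{Tori and lattices}

Let $G$ be a finite group. A \emph{$G$-lattice} is a $\ZZ G$-module that is free of finite rank over $\ZZ$. All $G$-sets are finite, and $G_x$ is the stabilizer of a point $x$. A $G$-lattice $C$ is
\begin{itemize}
\item \emph{permutation} if $C\cong\ZZ X$ for a $G$-set $X$;
\item \emph{stably permutation} if $C\oplus\ZZ X\cong\ZZ Y$ for some $G$-sets $X,Y$;
\item \emph{invertible} if it is a direct summand of a permutation lattice;
\item \emph{coflasque} if $H^1(Q,C)=0$ for all subgroups $Q\le G$.
\end{itemize}
Each property implies the next. For any $G$-lattice $N$ there is a map $P\to N$ from a permutation lattice that is onto on $Q$-fixed points for every $Q\le G$. It gives an exact sequence
\begin{equation}\label{eq:coflasque}
0\to C\to P\to N\to 0,\qquad P\text{ permutation},\quad C\text{ coflasque}.
\end{equation}

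Throughout, $k$ is an infinite field. A $k$-variety is \emph{stably rational} if its product with some affine space is rational. It is \emph{retract rational} if the identity map of some dense open subset factors through an open subset of an affine space. The first property implies the second.

For a $k$-torus $T$ of dimension $n\ge1$, we write $N=\ZZ^n$ for its cocharacter lattice. The image $G\le\GL_n(\ZZ)$ of the absolute Galois group is the \emph{splitting group} of $T$. The dual of \eqref{eq:coflasque} is a flasque resolution of the character lattice, so the classical criteria take the following form.

\begin{theorem}[{\cite{Vos,EM73}, \cite[Theorem~3.14]{Sal}}]\label{thm:classical}
For any sequence \eqref{eq:coflasque}, the torus $T$ is stably rational if and only if $C$ is stably permutation, and retract rational if and only if $C$ is invertible.
\end{theorem}

In algorithmic statements, a torus is given by a list of generators of its splitting group, with entries written in binary.

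\subsection{Permutation lattices over $p$-groups}

Let $p$ be a prime and $R=\ZZ_{(p)}$ the ring of fractions with denominator prime to $p$. In this subsection $G$ is a $p$-group. An \emph{$RG$-lattice} is an $RG$-module that is free of finite rank over $R$. For an orbit $O$ in a $G$-set, let $\widehat O$ be the sum of its points.

\begin{definition}[Orbit matrix]
Let $f\colon RX\to RY$ be a $G$-map. For each orbit $O\subseteq X$, write $f(\widehat O)=\sum_{O'}f_{O'O}\,\widehat{O'}$, the sum being over the orbits of $Y$. The \emph{orbit matrix} $[f]=[f]^G$ is the reduction of $(f_{O'O})$ modulo $p$.
\end{definition}

This is the matrix of the map $(\Fp X)^G\to(\Fp Y)^G$. In particular, it respects sums and composition.

\begin{lemma}\label{lem:orbit}
Let $f\colon RX\to RY$ be a $G$-map.
\begin{enumerate}
\item If $[f]_{O'O}\ne0$, then either $O'\cong O$ or $|O'|\ge p|O|$.
\item The map $f$ is injective modulo $p$ if and only if the columns of $[f]$ are independent. Thus a component $RO\to RO'$ of $f$ is an isomorphism if and only if $|O|=|O'|$ and $[f]_{O'O}\ne0$.
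\item Every direct summand of $RX$ is isomorphic to $RX'$ for a union $X'$ of orbits of $X$. If $RX\cong RY$, then $X\cong Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $x\in O$ and put $Q=G_x$. Then $f(\widehat O)=\sum_{g\in G/Q}gf(x)$, and $f(x)$ is a linear combination of $Q$-orbit sums. Applying $\sum_{g\in G/Q}g$ to the $Q$-orbit sum of a point $y\in O'$ gives $[G_y:G_y\cap Q]\,\widehat{O'}$. Hence a nonzero entry requires $G_y\le Q$ for some $y\in O'$, and the claim follows.

(2) Every nonzero submodule of $\Fp X$ has a nonzero fixed vector, which gives the first assertion. The second follows because a square matrix over $R$ is invertible if and only if it is invertible modulo $p$.

(3) By (2), the non-units of $\End_G(RO)$ form the kernel of the ring homomorphism $f\mapsto[f]\in\Fp$. So this ring is local. By (1) and (2), $RO\cong RO'$ implies $O\cong O'$. Now apply the Krull--Schmidt--Azumaya theorem.
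\end{proof}

\begin{definition}[Short resolution]
A \emph{short resolution} of an $RG$-lattice $V$ is an exact sequence
\begin{equation}\label{eq:short}
0\to RX_1\xrightarrow{\;d\;}RX_0\xrightarrow{\;\pi\;}V\to0
\end{equation}
with $G$-sets $X_0$ and $X_1$. Its \emph{stabilizers} are the groups $G_x$ for $x\in X_0\sqcup X_1$. It is \emph{reduced} if $[d]_{O'O}=0$ whenever $|O|=|O'|$.
\end{definition}

A short resolution restricts to a short resolution over any subgroup, although it need not remain reduced.

\begin{lemma}\label{lem:short}
Suppose that $V$ has a short resolution \eqref{eq:short}.
\begin{enumerate}
\item For every $Q\le G$, the map $(RX_0)^Q\to V^Q$ is onto. Hence every $G$-map from a permutation lattice to $V$ lifts through $\pi$.
\item If $\pi$ lifts through a $G$-map $\rho\colon RZ\to V$, then $\rho$ is onto and $\Ker\rho\oplus RX_0\cong RX_1\oplus RZ$.
\item The complexes $RX_1\to RX_0$ given by any two short resolutions of $V$ are homotopy equivalent.
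\item If \eqref{eq:short} is not reduced, then for some orbit $O'\subseteq X_0$ the restriction of $\pi$ to $R(X_0\setminus O')$ is again part of a short resolution. In particular, $V$ has a reduced short resolution.
\end{enumerate}
\end{lemma}

\begin{proof}
Shapiro's lemma gives $H^1(Q,RX_1)=0$. Together with $\Hom_G(R[G/Q],V)=V^Q$, this proves (1). In (2), both projections of the fibre product $RX_0\times_VRZ$ have sections, and their kernels are $\Ker\rho$ and $RX_1$. For (3), statement (1) gives chain maps over $1_V$ in both directions. In degree zero each composite differs from the identity by a map into the kernel of the augmentation, and this map is the required homotopy. For (4), some component $RO\to RO'$ of $d$ is an isomorphism. Then $RX_0=d(RO)\oplus R(X_0\setminus O')$, and we divide the first two terms of \eqref{eq:short} by $RO$ and $d(RO)$.
\end{proof}

\subsection{Reduction to Sylow subgroups}

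The local nature of invertibility is well known; see \cite{Dress,EM75}. We include a proof of the form that we use.

\begin{proposition}\label{prop:local}
Let $G$ be a finite group. For each prime $p$ dividing $|G|$, fix a Sylow $p$-subgroup $S_p$.
\begin{enumerate}
\item A $G$-lattice $C$ is invertible if and only if, for every such $p$, the lattice $\ZZ_{(p)}\otimes C$ is a permutation lattice over $S_p$.
\item A torus with splitting group $G$ and cocharacter lattice $N$ is retract rational if and only if, for every such $p$, the lattice $\ZZ_{(p)}\otimes N$ has a short resolution over $S_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Necessity follows from Lemma~\ref{lem:orbit}(3). Conversely, take an exact sequence $0\to C'\to P'\to C\to0$, with $P'$ permutation, that stays exact on the fixed points of every subgroup. By hypothesis it splits after localization at $p$ and restriction to $S_p$. Its class lies in the group $H^1(G,\Hom_\ZZ(C,C'))$, which is killed by $|G|$, and restriction to $S_p$ is injective on the $p$-primary part. So the sequence splits.

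(2) Choose \eqref{eq:coflasque}. It stays exact on the fixed points of every subgroup, since $C$ is coflasque. If $C$ is invertible, the sequence localizes to a short resolution over $S_p$ by (1). Conversely, if a short resolution over $S_p$ exists, its augmentation lifts through $\ZZ_{(p)}\otimes P$. By Lemmas~\ref{lem:short}(2) and~\ref{lem:orbit}(3), $\ZZ_{(p)}\otimes C$ is then a permutation lattice over $S_p$. We conclude by (1) and Theorem~\ref{thm:classical}.
\end{proof}

\section{Determining $\calF$-decomposability}\label{sec:decomp}

Let $G$ be a $p$-group and $\calF$ a set of pairwise non-conjugate subgroups. We call an $RG$-lattice $V$ \emph{$\calF$-decomposable} if it is a direct sum of lattices isomorphic to $R[G/Q]$ with $Q\in\calF$. As in \cite{LS} and \cite[Theorem~3.1]{ABENY}, this can be tested by counting, without decomposing $V$.

Put $V^*=\Hom_R(V,R)$. For $Q\le G$, consider the pairing
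\begin{equation}\label{eq:pairing}
V^Q\times(V^*)^Q\to\Fp,\qquad
\langle x,\varphi\rangle_Q=\sum_{g\in G/Q}\varphi(gx)\bmod p,
\end{equation}
and let $m_Q(V)$ be its rank. Vectors $x\in V^Q$ and $\varphi\in(V^*)^Q$ correspond bijectively to $G$-maps
\[
\alpha_x\colon R[G/Q]\to V,\quad gQ\mapsto gx,
\qquad
\beta_\varphi\colon V\to R[G/Q],\quad v\mapsto\sum_{g\in G/Q}\varphi(g^{-1}v)\,gQ,
\]
and $[\beta_\varphi\alpha_x]=\langle x,\varphi\rangle_Q$.

\begin{proposition}\label{prop:count}
For each $Q\in\calF$, choose $x_{Q,i}\in V^Q$ and $\varphi_{Q,i}\in(V^*)^Q$, for $1\le i\le m_Q(V)$, such that the matrix $(\langle x_{Q,i},\varphi_{Q,j}\rangle_Q)$ is nonsingular. Let
\[
\alpha\colon\bigoplus_{Q\in\calF}R[G/Q]^{m_Q(V)}\to V
\]
be the map given by the $x_{Q,i}$. The following are equivalent.
\begin{enumerate}
\item $V$ is $\calF$-decomposable;
\item $\rk V=\sum_{Q\in\calF}m_Q(V)\,[G:Q]$;
\item $\alpha$ is an isomorphism.
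\end{enumerate}
\end{proposition}

\begin{proof}
The $\varphi_{Q,j}$ give a map $\beta$ in the opposite direction. Order $\calF$ by index. By Lemma~\ref{lem:orbit}(1), the matrix $[\beta\alpha]$ is block triangular, and its diagonal blocks are the chosen pairing matrices up to transposition. By Lemma~\ref{lem:orbit}(2), $\beta\alpha$ is an automorphism. Thus $\alpha$ is split injective. It follows that the sum in (2) is at most $\rk V$, and that (2) implies (3). Clearly (3) implies (1).

Finally, suppose that $V\cong\bigoplus_QR[G/Q]^{a_Q}$. The inclusions of and projections onto the summands $R[G/Q]$ give an identity pairing matrix of size $a_Q$. Hence $m_Q(V)\ge a_Q$, and the sum in (2) is at least $\rk V$.
\end{proof}

\section{Reduced short resolutions}\label{sec:structure}

In this section $G$ is a $p$-group and $V$ is an $RG$-lattice of rank $n$. We bound the size of a reduced short resolution of $V$ and then locate its stabilizers.

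\subsection{Reduced resolutions are small}

\begin{theorem}\label{thm:size}
Every reduced short resolution \eqref{eq:short} of $V$ satisfies
\[
|X_1|\le\frac{n}{p-1}\le n
\qquad\text{and}\qquad
|X_0|\le\frac{pn}{p-1}\le2n.
\]
\end{theorem}

\begin{proof}
Since $V$ is free over $R$, the map $d$ is injective modulo $p$. So $[d]$ has independent columns. A nonzero term in the expansion of a nonzero maximal minor gives an injection $O\mapsto O'$ from the orbits of $X_1$ to those of $X_0$ such that $[d]_{O'O}\ne0$. The resolution is reduced, so Lemma~\ref{lem:orbit}(1) gives $|O'|\ge p|O|$. Summing over $O$, we obtain $|X_0|\ge p|X_1|$. Both bounds now follow from $|X_0|-|X_1|=n$.
\end{proof}

\begin{corollary}
Let $T$ be a retract rational torus of dimension $n$ whose splitting group $G$ is a $p$-group. There is a torus $T'$ with $\dim T'\le\frac{p+1}{p-1}\,n$ such that $T\times T'$ is rational.
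\end{corollary}

\begin{proof}
Take a reduced short resolution of $R\otimes N$. After scaling by a unit of $R$, its augmentation comes from a map $\pi\colon\ZZ X_0\to N$ with finite cokernel of order prime to $p$. Let $\ell$ be a prime dividing this order. Since $\ell\nmid|G|$, lattices over $\ZZ_\ell G$ are determined by their characters. Hence $\ZZ_\ell\otimes N\cong\ZZ_\ell\otimes\Image\pi$ is a quotient of $\ZZ_\ell X_0$. By the Chinese remainder theorem, some $\pi'\in\Hom_G(\ZZ X_0,N)$ is onto modulo each of these primes $\ell$.

Thus $(\pi,\pi')\colon(\ZZ X_0)^2\to N$ is onto. Its kernel is invertible by Lemmas~\ref{lem:short}(2) and~\ref{lem:orbit}(3) and Proposition~\ref{prop:local}(1). In the corresponding exact sequence of tori $1\to T'\to E\to T\to1$, the torus $E$ is quasi-split, hence rational, and $T'$ is a direct factor of a quasi-split torus. By Hilbert's Theorem~90, $H^1(k(T),T')=0$, so $E$ is birational to $T\times T'$. Finally, $\dim T'=2|X_0|-n$, and Theorem~\ref{thm:size} applies.
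\end{proof}

\subsection{Listing the possible stabilizers}

When a reduced resolution is restricted to a subgroup, orbits of $X_1$ may cancel against orbits of $X_0$. The main result of this subsection says that for a subgroup of index $p$, no type of stabilizer cancels completely. Recall that such a subgroup is normal.

\begin{theorem}\label{thm:lift}
Let $H\le G$ have index $p$. Let \eqref{eq:short} be a reduced short resolution of $V$ over $G$, and let $0\to RY_1\to RY_0\to V\to0$ be any short resolution over $H$. For every $x\in X_0\sqcup X_1$, the group $G_x\cap H$ is conjugate in $G$ to $H_y$ for some $y\in Y_0\sqcup Y_1$.
\end{theorem}

\begin{proof}
Put $A=G_x\cap H$, and let $\calC$ be its conjugacy class in $G$. Suppose that no $H_y$ belongs to $\calC$. We first show that a certain submatrix of $[d]^H$ is invertible, and then use the action of $G/H$ to contradict reducedness.

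For an $H$-set $Z$, let $U(Z)$ be the $\Fp$-vector space with basis the $H$-orbits of $Z$ whose stabilizers lie in $\calC$. All these orbits have size $[H:A]$. For an $H$-map $f\colon RZ\to RZ'$, let $U(f)\colon U(Z)\to U(Z')$ be the corresponding submatrix of $[f]^H$. We claim that $U$ respects composition. Indeed, let $O$ and $O''$ have stabilizers in $\calC$, and consider
\[
[f'f]^H_{O''O}=\sum_{O'}[f']^H_{O''O'}\,[f]^H_{O'O}.
\]
By Lemma~\ref{lem:orbit}(1), a nonzero term has $|O|\le|O'|\le|O''|=|O|$, and therefore $O'\cong O$. So $O'$ also has stabilizers in $\calC$, as claimed. Clearly $U$ also respects sums and identity maps.

By Lemma~\ref{lem:short}(3), the complexes $RX_1\to RX_0$ and $RY_1\to RY_0$ are homotopy equivalent over $H$. Our assumption gives $U(Y_0)=U(Y_1)=0$. Applying $U$, we find that
\[
U(d)\colon U(X_1)\to U(X_0)
\]
is bijective. The point $x$ shows that one of these spaces is nonzero, so both are.

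The group $\Gamma=G/H$ permutes the basis of each $U(X_i)$, because $\calC$ is a conjugacy class in $G$. Since $d$ is a $G$-map, $U(d)$ is $\Gamma$-linear. From now on, $O$ and $O'$ denote $G$-orbits of $X_1$ and $X_0$ on which $U$ is nonzero. Then
\[
U(X_1)=\bigoplus_OU(O),\qquad U(X_0)=\bigoplus_{O'}U(O').
\]
A $G$-orbit consists of either $p$ orbits of $H$ or a single one. Accordingly, each summand is either $\Fp\Gamma$ or $\Fp$, and has a local endomorphism ring.

No component $U(O)\to U(O')$ of $U(d)$ is an isomorphism. This is clear if the dimensions differ. If they agree, then
\[
|O|=[H:A]\dim U(O)=|O'|,
\]
so $[d]^G_{O'O}=0$ by reducedness. The component therefore kills the sum of the basis vectors of $U(O)$, which represents $\widehat O$.

On the other hand, let $e$ be the inverse of $U(d)$, and fix $O$. We have $1_{U(O)}=\sum_{O'}e_{OO'}\,U(d)_{O'O}$ in a local ring, so one of the terms is a unit. The corresponding component $U(d)_{O'O}$ is a split injection into an indecomposable module, hence an isomorphism. This is a contradiction.
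\end{proof}

\begin{corollary}\label{cor:list}
Let $H\le G$ have index $p$, and let $t\in G\setminus H$. Suppose that $V$ has a reduced short resolution over $H$, and write $Y_0\sqcup Y_1=\coprod_iH/A_i$. Form the list consisting of
\begin{itemize}
\item the groups $A_i$, and
\item those groups $\langle A_i,th\rangle$ that have order $p|A_i|$, where $h$ runs through representatives of $H/A_i$.
\end{itemize}
This list has at most $6n$ members. Every stabilizer of a reduced short resolution of $V$ over $G$ has index at most $2n$ and is conjugate to a member of the list.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:size}, the length of the list is at most
\[
\sum_i(1+[H:A_i])\le2(|Y_0|+|Y_1|)\le6n.
\]
The same theorem bounds the index of a stabilizer. By Theorem~\ref{thm:lift}, each stabilizer has a conjugate $Q$ with $Q\cap H=A_i$ for some $i$. If $Q\le H$, then $Q=A_i$. Otherwise $|Q|=p|A_i|$, and $Q\cap tH$ is a coset $thA_i$. In this case $Q=\langle A_i,th\rangle$.
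\end{proof}

\subsection{Examples}

\begin{example}
For $G$ cyclic of order $p$, the resolution $0\to R\to RG\to R[\zeta_p]\to0$ is reduced and has $|X_1|=n/(p-1)$. So Theorem~\ref{thm:size} is sharp for every $p$.
\end{example}

\begin{example}\label{ex:big}
Let $G=\{\pm1\}^n$ act diagonally on $N=\ZZ^n+\ZZ\cdot(\frac12,\dots,\frac12)$. A vector of $N$ outside $\ZZ^n$ has no zero coordinate, so its stabilizer is trivial. Hence any permutation lattice mapping onto $N$ contains a free orbit, and $\rk P\ge2^n$ in every sequence \eqref{eq:coflasque}. The same argument works over $\ZZ_{(2)}$. By Theorem~\ref{thm:size}, the corresponding tori are not retract rational for $n\ge3$.
\end{example}

\begin{example}
Let $G=\langle a,b\rangle$ be the Klein four-group, and let $V$ be the kernel of the augmentation $R[G/\langle a\rangle]\oplus R[G/\langle b\rangle]\to R$. Write $u$ and $v$ for the two trivial cosets. Sending the generators of $RG$ and $R$ to $u-v$ and $(1+ab)(u-v)$ gives a reduced short resolution
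\[
0\to R[G/\langle ab\rangle]\to RG\oplus R\to V\to0.
\]
Over $H=\langle ab\rangle$, the lattice $V$ is the sum of $RH$ and the sign lattice, and has the reduced resolution $0\to R\to(RH)^2\to V\to0$. The fixed point of $X_0$ is thus detected only by $Y_1$. This is why Theorem~\ref{thm:lift} involves both terms of the resolution.
\end{example}

\section{Algorithms and computational complexity}\label{sec:alg}

Let $S\le\GL_n(\ZZ)$ be a finite $p$-group given by generators, and put $N=\ZZ^n$ and $V=R\otimes N$. Algorithm~\ref{alg:main} finds a reduced short resolution of $V$ over $S$ or reports that none exists. A resolution is stored as the lists of subgroups defining its orbits, together with integer matrices for $d$ and $\pi$.

\begin{algorithm}[H]
\caption{Short resolution over a $p$-group}\label{alg:main}
\begin{algorithmic}[1]
\Function{shortResolution}{$S$}
\State $H\gets1$, and $\mathcal R\gets(0\to0\to R^n\to V\to0)$
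\While{some generator $t$ of $S$ lies outside $H$}
  \While{$[t,s]\notin H$ for some generator $s$ of $S$}
    \State $t\gets[t,s]$
  \EndWhile
  \While{$t^p\notin H$}
    \State $t\gets t^p$
  \EndWhile
  \State $G\gets\langle H,t\rangle$
  \State $\calF\gets$ the list of Corollary~\ref{cor:list} for $H$, $t$ and $\mathcal R$\label{line:list}
  \State discard from $\calF$ the groups of index greater than $2n$ in $G$
  \State keep one group from each $G$-conjugacy class occurring in $\calF$\label{line:prune}
  \State $\mathcal R\gets$ \Call{resolve}{$G,\calF$}\label{line:resolve}
  \If{$\mathcal R=\mathrm{Fail}$}
    \State \Return Fail
  \EndIf
  \State $H\gets G$
\EndWhile
\State \Return $\mathcal R$
\EndFunction
\end{algorithmic}
\end{algorithm}

At the start of each round, $H$ is normal in $S$ and $\mathcal R$ is a reduced short resolution over $H$. The two inner loops find a central element $tH$ of order $p$ in $S/H$. The old resolution is used only to list the candidates, and the new one is built from scratch by Algorithm~\ref{alg:resolve}.

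To describe that procedure, let $\mathcal L$ be a list of pairs $(Q,x)$ with $Q\in\calF$ and $x\in N^Q$. The maps $\alpha_x$ combine into
\[
\pi_{\mathcal L}\colon\bigoplus_{(Q,x)\in\mathcal L}R[G/Q]\to V.
\]
We call $\mathcal L$ an \emph{$\calF$-cover} if $\pi_{\mathcal L}$ is onto on $Q$-fixed points for every $Q\in\calF$.

\begin{algorithm}[H]
\caption{Short resolution with prescribed stabilizers}\label{alg:resolve}
\begin{algorithmic}[1]
\Function{resolve}{$G,\calF$}
\State $\mathcal L\gets$ all pairs $(Q,x)$ with $Q\in\calF$ and $x$ in a chosen $\ZZ$-basis of $N^Q$
\While{deleting some pair from $\mathcal L$ leaves an $\calF$-cover}
  \State delete that pair
\EndWhile
\State $C\gets\Ker\pi_{\mathcal L}$
\If{$\pi_{\mathcal L}$ is not onto, or $\rk C\ne\sum_{Q\in\calF}m_Q(C)[G:Q]$}
  \State \Return Fail
\EndIf
\State $d\gets$ the map $\alpha$ of Proposition~\ref{prop:count} for $C$
\State \Return $(d,\pi_{\mathcal L})$
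\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:resolve}
Unless Algorithm~\ref{alg:resolve} fails, its output is a reduced short resolution of $V$. It does not fail if $V$ has a short resolution all of whose stabilizers are conjugate to members of $\calF$.
\end{proposition}

\begin{proof}
The list $\mathcal L$ is an $\calF$-cover throughout. By Proposition~\ref{prop:count}, any output is a short resolution. If it were not reduced, Lemma~\ref{lem:short}(4) would allow us to delete a pair and still have a short resolution. By Lemma~\ref{lem:short}(1), the shorter list would be an $\calF$-cover, contrary to the stopping condition of the loop.

Now suppose that $0\to RZ_1\to RZ_0\to V\to0$ has all its stabilizers conjugate to members of $\calF$. Since $\mathcal L$ is an $\calF$-cover, the map $RZ_0\to V$ lifts through $\pi_{\mathcal L}$. By Lemma~\ref{lem:short}(2), $\pi_{\mathcal L}$ is onto and $C$ is a direct summand of an $\calF$-decomposable lattice. By Lemma~\ref{lem:orbit}(3), $C$ is itself $\calF$-decomposable, so the rank test succeeds.
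\end{proof}

Next, we need to control the size of the matrices that occur. Polynomial bounds of the following kind go back to \cite{BBR}.

\begin{lemma}\label{lem:bits}
If a finite subgroup of $\GL_n(\ZZ)$ is generated by matrices with entries of at most $b$ bits, then all its elements have entries of $O(n^2(b+\log n))$ bits.
\end{lemma}

\begin{proof}
The $\QQ$-span of the group has a basis $g_1,\dots,g_r$, with $r\le n^2$, consisting of products of fewer than $n^2$ generators. Their entries have absolute value at most $(n2^b)^{n^2}$. This span is a semisimple algebra, so its trace form is nondegenerate. If a group element $g$ equals $\sum_ic_ig_i$, then the $c_i$ solve the nonsingular system
\[
\sum_ic_i\tr(g_ig_j)=\tr(gg_j)\qquad(1\le j\le r).
\]
All these traces are integers of absolute value at most $n$. By Cramer's rule, $|c_i|\le r!\,n^r$.
\end{proof}

We use two standard tools. Orders of and membership in permutation groups can be computed in deterministic polynomial time \cite{FHL}, and so can kernels and normal forms of integer matrices \cite{KB}.

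\begin{theorem}\label{thm:pgroup}
Algorithm~\ref{alg:main} runs in deterministic polynomial time. It returns a reduced short resolution of $V$ over $S$ if a short resolution exists, and fails otherwise.
\end{theorem}

\begin{proof}
We may assume that $|S|=p^m>1$. Minkowski's bound
\[
m\le\sum_{j\ge0}\left\lfloor\frac{n}{p^j(p-1)}\right\rfloor
\]
gives $p\le n+1$ and $m\le2n$.

\emph{The loops.} Each commutator moves $t$ one step down the lower central series of $S$ and keeps it outside $H$. So the first inner loop stops after at most $m$ steps, with $tH$ central and nontrivial in $S/H$. After at most $m$ steps of the second inner loop, $tH$ is central of order $p$. Thus $G$ is normal in $S$ and $[G:H]=p$. There are at most $m$ rounds.

\emph{Correctness.} By Proposition~\ref{prop:resolve}, any resolution that is returned is a reduced short resolution over $S$. Conversely, suppose that $V$ has a short resolution over $S$. In each round it then has one over $G$, and hence a reduced one. By Corollary~\ref{cor:list}, the stabilizers of the latter are conjugate to members of $\calF$. By Proposition~\ref{prop:resolve}, the round does not fail.

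\emph{Computing in $H$ and $G$.} Let $\pi\colon RY_0\to V$ be the augmentation of $\mathcal R$ at the start of a round. The set $\Omega=\pi(Y_0)\subseteq N$ is stable under $H$, spans $\QQ^n$, and has at most $2n$ elements by Theorem~\ref{thm:size}. A matrix lies in $H$ if and only if it permutes $\Omega$ in the same way as some element of $H$. So membership in $H$ is a permutation group problem. Once $t$ has been found, $G$ acts faithfully on
\[
\Omega\cup t\Omega\cup\dots\cup t^{p-1}\Omega,
\]
which has at most $2pn$ elements. We can therefore compute orders of and test membership in subgroups of $G$.

\emph{Lines~\ref{line:list}--\ref{line:prune}.} Every listed subgroup has at most $m$ generators, since each round adds at most one. The cosets of a subgroup of index at most $2n$, and the action of a given element on them, are found by polynomially many membership tests. Two subgroups $Q$ and $Q'$ of equal order are conjugate if and only if $Q'$ fixes a point of $G/Q$. So these lines take polynomial time, and $|\calF|\le6n$.

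\emph{Line~\ref{line:resolve}.} Initially $\mathcal L$ has at most $6n^2$ pairs, and the domain of $\pi_{\mathcal L}$ has rank at most $12n^3$. Its $Q$-fixed points are spanned by the $Q$-orbit sums. Since $N^Q$ is a direct summand of the abelian group $N$, the cover condition at $Q$ says that the images of these sums span a space of dimension $\rk N^Q$ modulo $p$. Surjectivity is also a rank condition modulo $p$. Integer bases of $C$, $C^Q$ and $(C^*)^Q$ are obtained from kernels of integer matrices. Evaluating \eqref{eq:pairing} on these bases and choosing a maximal nonsingular submatrix gives $m_Q(C)$ and an integer matrix for $d$.

\emph{Bit lengths.} All group elements satisfy Lemma~\ref{lem:bits}. Each vector of $\Omega$ has the form $gx$, where $g\in S$ and $x$ is computed directly from the generators of one subgroup. Only these vectors and the generators of subgroups are used in the following round. Their lengths are therefore bounded by one polynomial, independent of the round.
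\end{proof}

We now prove the main result. Beals and Babai \cite{BB} showed that, given generators of a finite group of rational matrices and a prime $p$, generators of a Sylow $p$-subgroup can be found in Las Vegas polynomial time.

\begin{theorem}\label{thm:main}
There is a Las Vegas polynomial-time algorithm that, given generators of the splitting group $G\le\GL_n(\ZZ)$ of a torus $T$, decides whether $T$ is retract rational. It also decides whether the $G$-lattice $N=\ZZ^n$ is invertible. The algorithm is deterministic if generators of a Sylow subgroup are supplied for each prime, and in particular if $G$ is a $p$-group.
\end{theorem}

\begin{proof}
Every prime dividing $|G|$ is at most $n+1$. For each prime up to this bound, compute a Sylow subgroup and run Algorithm~\ref{alg:main}. By Proposition~\ref{prop:local}(2) and Theorem~\ref{thm:pgroup}, $T$ is retract rational if and only if no run fails.

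We claim that $N$ is invertible if and only if, in addition, $X_1$ is empty in every run. By Proposition~\ref{prop:local}(1), it suffices to show that a reduced short resolution of a permutation lattice has $X_1=\emptyset$. Such a resolution splits by Lemma~\ref{lem:short}(1), so $ed=1$ for some $G$-map $e$. If $O$ were an orbit of $X_1$, we would have $[e]_{OO'}[d]_{O'O}\ne0$ for some $O'$. Lemma~\ref{lem:orbit}(1) would then give $|O|=|O'|$, contrary to reducedness.
\end{proof}

\subsection{Stable rationality for $p$-groups}

In this subsection the splitting group $G$ of $T$ is a $p$-group. If Algorithm~\ref{alg:main} fails, then $T$ is not stably rational. Otherwise it gives a complex of $G$-lattices
\[
\ZZ X_1\xrightarrow{\;d\;}\ZZ X_0\xrightarrow{\;\pi\;}N
\]
that becomes a short resolution over $R$. Hence $d$ is injective, and
\[
W_0=\Coker\pi,\qquad W_1=\Ker\pi/\Image d
\]
are finite modules of order prime to $p$. That the remaining obstruction lies in a class group is classical \cite{EM75,Dress}. We express it in terms of $W_0$ and $W_1$, so that it can be computed without writing down $\ZZ G$.

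Let $\chi$ run through the irreducible complex characters of $G$, up to Galois conjugacy. Let $e_\chi$ be the associated central idempotent of $\QQ G$, and let $\calO_\chi$ be the ring of integers of $\QQ(\chi)$. The ring $\ZZ[1/p]G$ is the product of the rings $e_\chi\ZZ[1/p]G$, and each of these is an Azumaya algebra of degree $\chi(1)$ over $\calO_\chi[1/p]$. Thus, if $W$ is a finite $\ZZ G$-module of order prime to $p$, each composition factor of $e_\chi W$ is isomorphic over $\calO_\chi$ to $(\calO_\chi/\frq)^{\chi(1)}$ for a prime ideal $\frq$. We let $\frc_\chi(W)$ be the product of these primes, one for each composition factor.

Fix a maximal order $\frM\supseteq\ZZ G$ in $\QQ G$. We use the following facts about locally free class groups.
\begin{enumerate}[label=(\alph*)]
\item Every element of the kernel of $\Cl(\ZZ G)\to\Cl(\frM)$ has the form $[J]-[\ZZ G]$, where $J$ is projective and $J\oplus P\cong\ZZ G\oplus P$ for some permutation lattice $P$. This is a theorem of Oliver \cite{Oli}.
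\item The reduced norm identifies $\Cl(\frM)$ with the product over $\chi$ of the groups of fractional ideals of $\calO_\chi$, taken modulo principal ideals with a generator that is positive at the real places ramified in $e_\chi\QQ G$. A module $W$ as above has class $(\frc_\chi(W))_\chi$. See \cite[Sections~24, 35 and~36]{Rei}.
\end{enumerate}
For a $p$-group the positivity condition can be dropped. Indeed, if $\QQ(\chi)$ has a real place, then it is $\QQ$ when $p$ is odd, and the maximal real subfield of some $\QQ(\zeta_{2^j})$ when $p=2$. These fields have units of every signature, by a theorem of Weber \cite{Web}.

\begin{proposition}\label{prop:stable}
The torus $T$ is stably rational if and only if $\frc_\chi(W_0)\,\frc_\chi(W_1)^{-1}$ is principal for every $\chi$.
\end{proposition}

\begin{proof}
Choose a free $\ZZ G$-module $E$ of finite rank and surjections $E\to W_i$, with kernels $J_i$. We have $R\otimes J_i=R\otimes E$, and $|G|$ is invertible at all other primes, so $J_0$ and $J_1$ are projective. Put $C=\Ker\pi$.

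Lifting $E\to W_0$ to $N$ gives a surjection $\ZZ X_0\oplus E\to N$. Its kernel $K$ fits in an exact sequence $0\to C\to K\to J_0\to0$, so $K\cong C\oplus J_0$. Lifting $E\to W_1$ to $C$ gives an exact sequence
\[
0\to J_1\to\ZZ X_1\oplus E\to C\to0.
\]
It splits because its $\ZZ$-dual ends in a projective module. Therefore
\begin{equation}\label{eq:K}
K\oplus J_1\cong\ZZ X_1\oplus E\oplus J_0.
\end{equation}
In particular $K$ is invertible. By Theorem~\ref{thm:classical}, $T$ is stably rational if and only if $K$ is stably permutation. We show that this holds exactly when $[J_0]-[J_1]$ maps to zero in $\Cl(\frM)$.

Suppose that $K$ is stably permutation. By \eqref{eq:K}, $J_1\oplus\ZZ Y\cong J_0\oplus\ZZ Y'$ for some $G$-sets $Y$ and $Y'$. Localizing at $p$ and using Lemma~\ref{lem:orbit}(3), we obtain $Y\cong Y'$. Now tensor with $\frM$ and remove torsion. All $\frM$-lattices are projective, so $J_0$ and $J_1$ have the same image in $K_0(\frM)$, as required.

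Conversely, suppose that $[J_0]-[J_1]$ maps to zero. With $J$ and $P$ as in (a), we have $J_0\oplus(\ZZ G)^{s+1}\cong J_1\oplus J\oplus(\ZZ G)^s$ for some $s$. Hence $J_0\oplus P'\cong J_1\oplus P'$, where $P'=P\oplus(\ZZ G)^{s+1}$. Choose $J'$ such that $J_1\oplus J'$ is free. Adding $P'\oplus J'$ to both sides of \eqref{eq:K} shows that $K$ is stably permutation.

Finally, $\frM[1/p]=\ZZ[1/p]G$, so $\frM E/\frM J_i\cong W_i$. The image of $[J_1]-[J_0]$ is therefore $[W_0]-[W_1]$, and we conclude by (b).
\end{proof}

\begin{theorem}\label{thm:stable}
For tori whose splitting group has prime power order, stable rationality can be decided in randomized polynomial time with oracles for factoring integers and for testing principality of ideals in subfields of prime power cyclotomic fields. In particular, it can be decided in quantum polynomial time with bounded error.
\end{theorem}

\begin{proof}
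Run Algorithm~\ref{alg:main}, and suppose that it succeeds. Both $\QQ\otimes N$ and $\QQ\otimes\Ker\pi$ are direct summands of $\QQ X_0$, so only the characters occurring in $\QQ X_0$ contribute to Proposition~\ref{prop:stable}. Recall that $|X_0|\le2n$.

Compute the algebra generated by $G$ in $\End_\QQ(\QQ X_0)$ and split it into simple components, which takes polynomial time \cite{FR}. This gives the actions of the idempotents $e_\chi$ and of the fields $\QQ(\chi)$. The dimension of a component over its centre is $\chi(1)^2$. With the factoring oracle, we compute $\calO_\chi$ and its prime ideals $\frq$ dividing $|W_0||W_1|$ in randomized polynomial time \cite{Len}.

For an integer $r\ge\log_2|W_i|$, the quotient $e_\chi W_i/\frq^re_\chi W_i$ is the $\frq$-primary part of $e_\chi W_i$. Its order is $|\calO_\chi/\frq|^{a\chi(1)}$, where $a$ is the exponent of $\frq$ in $\frc_\chi(W_i)$. Taking the least such $r$, we compute this order by linear algebra over $\ZZ$. We thus obtain the at most $2n$ ideals of Proposition~\ref{prop:stable}, and pass them to the second oracle.

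Both oracles can be implemented in quantum polynomial time: factoring by \cite{Shor}, and the principal ideal problem in number fields of arbitrary degree by \cite{BS}.
\end{proof}

\begin{remark}
A principality test cannot be avoided. Let a cyclic group of order $p^j$ act on a nonzero ideal $\mathfrak a\subseteq\ZZ[\zeta_{p^j}]$ through multiplication by $\zeta_{p^j}$. Choose $x\in\mathfrak a$ generating it locally at $p$, and let $\pi\colon\ZZ G\to\mathfrak a$ send $1$ to $x$. The kernel is the permutation lattice of the quotient of $G$ of order $p^{j-1}$, so we may take $W_1=0$ and $W_0=\mathfrak a/(x)$. Proposition~\ref{prop:stable} recovers the classical fact that the torus is stably rational if and only if $\mathfrak a$ is principal.
\end{remark}

\section{Conclusion}

We have shown that retract rationality of every algebraic torus can be decided in Las Vegas polynomial time from generators of its splitting group. Flasque resolutions may be exponentially large, but over a Sylow subgroup a retract rational torus has a local resolution of linear size. Its stabilizers can be found one step of a chief series at a time.

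The proof of Theorem~\ref{thm:lift} relies on the resolution having only two terms. For $G$ cyclic of order $p$, the exact complex $0\to R\to RG\to RG\to R\to0$ has no component that is an isomorphism, yet it is contractible over the trivial subgroup. Longer permutation resolutions will therefore require another way of finding stabilizers.

Our result on stable rationality is limited to $p$-groups. For a general group the local resolutions at different primes must be compared, and we do not know whether this can be done in polynomial time, even with number-theoretic oracles. We have also not optimized the running time or implemented the algorithms. It would be interesting to compare them in practice with the procedures of \cite{HY}.

\end{document}
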